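# Why do two median filters preserve edges when one does not? A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro and Donoho showed that, for piecewise Lipschitz signals and images, median filtering has the same worst-case rate of convergence as linear filtering, while a median filter applied at two scales has a strictly better one. We give a short proof of these results, upper and lower bounds alike, treating dimensions 1 and 2 together. The theory of empirical quantiles in the original proof is replaced by a counting inequality: if the uncontaminated points form a fraction $1/2+\varepsilon$ of a sample, the $L^4$ norm of the median exceeds theirs by a factor of at most $\varepsilon^{-1/4}$. The square of this loss is integrable across an edge. The geometry of edges reduces to one Taylor expansion and a lattice count.

## 1. Introduction

**1.1. The question.** Median filters have a reputation for removing noise without blurring edges. Arias-Castro and Donoho [1] tested this reputation in an asymptotic framework. They found that at a fixed noise level a single median filter does not deserve it, but a fine-scale median followed by a coarse-scale median does. Our purpose is to derive their rates by elementary means.

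**1.2. The framework.** Let $d\in\{1,2\}$, and call the points of $\{1/n,2/n,\dots,1\}^d$ *pixels*. At each pixel we observe
$$Y(x)=f(x)+\sigma Z(x),$$
where $f:[0,1]^d\to[0,1]$ is unknown, $\sigma>0$, and the $Z(x)$ are independent with distribution $\Psi$. The linear filter $L_h[Y](x)$ and the median filter $M_h[Y](x)$ are the average and the median of $Y$ over the pixels within Euclidean distance $h$ of $x$. The median of an even sample is the midpoint of its two central values.

Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. The pointwise error, the risk and the worst-case risk of an estimator $T$ are
$$e(x)=\|T[Y](x)-f(x)\|_2,\qquad \mathcal R_n(T;f)=n^{-d}\sum_x e(x)^2,\qquad \mathcal R_n(T;\mathcal F)=\sup_{f\in\mathcal F}\mathcal R_n(T;f).$$

**1.3. The underlying mechanism.** Consider a window of radius $h$ centered at distance $\delta<h$ from an edge. The data on the correct side of the edge have a majority, with a margin of order $\delta/h$. The median can be large only if at least that fraction of the correct data is large too. If the correct data have errors of size $s$ in $L^4$, Markov's inequality therefore bounds the mean-squared error by a multiple of $s^2(h/\delta)^{1/2}$. The integral of this over $0<\delta<h$ is of order $hs^2$.

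For one pass $s$ is of order 1, and the edge costs $h$, as it does for a linear filter. A preliminary pass makes $s$ small.

**1.4. Results.** We prove the following rates, which form the main result of [1]. They are stated precisely as Theorems 2.1, 2.2 and 3.1.

| Filter | $d=1$ | $d=2$ | Theorems in [1] |
|---|---|---|---|
| Linear | $n^{-1/2}$ | $n^{-2/3}$ | 2.1, 3.1 |
| Median | $n^{-1/2}$ | $n^{-2/3}$ | 2.2, 3.2 |
| Two-scale median | $n^{-2/3}$ | $n^{-6/7}$ | 5.1, 5.2 |

In [1] the last row is reached through an analysis of median filtering at vanishing noise level. We do not need that step. The vanishing-noise comparison comes out as a by-product (Theorem 4.1), under a stronger hypothesis than in [1], and we explain why that hypothesis is needed.

**1.5. Prior literature.** The only earlier proof of the median rates that we know is the one in [1]. We take from it the division of pixels by distance to the edge, the covering bound (5.2), the test functions, and the three competing terms in the two-scale risk. We also take the picture of the good part of a window as a half-disc plus a strip, and the view of the remainder as contamination in the sense of Huber [8].

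Three parts of that proof are replaced.

- Its upper bounds use Mason's moment estimates for empirical quantiles [10], bounds on the quantile function of the noise, and a uniform tail estimate for the density of a median. We use one bound for uncontaminated medians (Lemma 5.1), applied twice, and the counting inequality (Lemma 5.3).
- Its lower bound at an edge uses Hoeffding's comparison theorem for sums of unequal Bernoulli variables. We use Markov's inequality.
- It proves that an edge meets a small disc in a single arc, and counts the pixels in thin shells around the edge. We need neither fact.

Moments of sample medians are a classical subject [7], and it is well known that a fractional moment of the noise suffices to control them [4, 12]. Lemma 5.1 is a uniform version of this fact, based on the standard binomial bound of Chernoff [6]. Medians of medians are studied in [11], and block medians are coupled with normal variables in [5]. Later work treats linear and other neighborhood filters in related image models [2, 9], and a different two-stage filter [3]. No result from these papers is used in our proofs.

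**1.6. Contents.** Sections 2–4 state the theorems, and Section 5 collects the tools. Sections 6–8 contain the proofs, except for one geometric lemma proved in Section 9.

**1.7. Notation.** The positive constants $c,C$ may change from line to line. They depend only on the function class, on $\Psi$ and on $\sigma$. We write $a_n\asymp b_n$ if $cb_n\le a_n\le Cb_n$ for large $n$, and $a\wedge b=\min(a,b)$. In the proofs $n$ is always large.

## 2. Linear filtering and median filtering in dimensions 1 and 2

**Definition 2.1.** Fix $N\ge1$ and $\beta,\lambda>0$. An *edge set* $E$ is a set of at most $N$ points of $(0,1)$ if $d=1$. It is a union of at most $N$ rectifiable curves in $[0,1]^2$, each of length at most $\lambda$, if $d=2$. The class $\mathcal F_d$ consists of the functions $f:[0,1]^d\to[0,1]$ for which there is an edge set $E$ such that
$$\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}\le\beta\qquad\text{for all }x\notin E.$$

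These are the classes PLIP and CPLIP of [1]. Note that $|f(y)-f(x)|\le\beta|y-x|$ whenever the segment $[x,y]$ misses $E$. We write $\delta(x)=\operatorname{dist}(x,E)$.

**Theorem 2.1.** *If $\Psi$ has mean 0 and finite positive variance, then*
$$\inf_{h>0}\mathcal R_n(L_h;\mathcal F_d)\asymp n^{-d/(d+1)}.$$

For medians we adopt the two noise conditions of [1].

- **[Shape]** $\Psi$ has a continuous density $\psi$ that is *symmetric unimodal*, meaning even and nonincreasing on $[0,\infty)$.
- **[Decay]** $\psi(z)(1+|z|)^\zeta$ is bounded for some $\zeta>1$.

We use only that $\psi$ is bounded and symmetric unimodal, and that $\|Z\|_\alpha<\infty$ for some $\alpha\in(0,1]$.

**Theorem 2.2.** *Under* [Shape] *and* [Decay],
$$\inf_{h>0}\mathcal R_n(M_h;\mathcal F_d)\asymp n^{-d/(d+1)}.$$

## 3. Two-scale median filtering

**Definition 3.1.** Fix also $\eta,\kappa,\theta>0$. The class $\mathcal F_d^+$ is defined like $\mathcal F_d$, with two further requirements on $E$.

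1. Its points or curves are at distance at least $\eta$ from one another and from the boundary of $[0,1]^d$.
2. If $d=2$, each curve is closed and $C^2$, with curvature at most $\kappa$. The shorter arc between any two of its points is at most $\theta$ times as long as the chord.

These are the classes SEP-PLIP and SEP-CPLIP, with the separation and chord-arc conditions read as they are used in the proofs of [1]. We assume that the parameters admit the test functions used there. For $d=1$ these are the steps $1_{[t,1]}$ with $t$ near $1/2$. For $d=2$ it is the indicator of the disc of radius $1/4$ centered in the square.

Let $h_1\le1$, with $nh_1$ a positive integer. (Otherwise the blocks defined in [1] do not cover the pixels.) We do not assume that $nh_1$ divides $n$. Tile $\mathbb R^d$ by the *cells* $Q_k=h_1(k+(0,1]^d)$, $k\in\mathbb Z^d$. The pixels of a cell, if there are any, form a *block*. A block is *full* if it has $(nh_1)^d$ pixels. Only blocks along the faces $x_j=1$ can fail to be full.

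Let $h_2\ge h_1$ and $R=h_2/h_1$. The *window* of a pixel $x\in Q_k$ consists of the blocks with index $k+u$, $|u|\le R$. The two-scale filter $M^{h_1,h_2}[Y](x)$ takes the median of $Y$ in each block of this window, and returns the median of the results. In particular, $M^{1/n,h}=M_h$ for $h\ge1/n$.

**Theorem 3.1.** *Under* [Shape] *and* [Decay],
$$\inf_{h_1<h_2}\mathcal R_n(M^{h_1,h_2};\mathcal F_d^+)\asymp\begin{cases}n^{-2/3},&d=1,\\ n^{-6/7},&d=2.\end{cases}$$

## 4. Median filtering with vanishing noise level

**Theorem 4.1.** *Assume* [Shape] *and* [Decay], *and let $\sigma=\sigma_n\to0$ with $n\sigma_n^2\to\infty$. Then*
$$\inf_{h>0}\mathcal R_n(M_h;\mathcal F_d^+)=o\Big(\inf_{h>0}\mathcal R_n(L_h;\mathcal F_d^+)\Big).$$

Theorems 4.1 and 4.2 of [1] assert this under the weaker hypothesis $n\sigma_n\to\infty$. We do not prove that version. For the classes as defined it fails already when $d=1$, as Section 8.2 shows. Theorems 2.1, 2.2 and 3.1 are unaffected.

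## 5. Tools for the analysis of medians

**5.1. Elementary facts.** Averages and medians are nondecreasing in each argument and commute with the addition of constants. So for each of our filters $T$, if $|f-f(x)|\le\omega$ on the pixels used at $x$, then
$$e(x)\le\omega+\sigma\|T[Z](x)\|_2. \tag{5.1}$$
One may always take $\omega=1$.

For $1/n\le t\le1$, an edge set can be covered by $Ct^{1-d}$ balls of radius $t$. Each concentric ball of radius $2t$ holds at most $(5nt)^d$ pixels. Hence
$$n^{-d}\,\#\{x:\delta(x)\le t\}\le Ct. \tag{5.2}$$

Finally, the number of blocks in any window is of order $((h_2\wedge1)/h_1)^d$.

**5.2. Uncontaminated samples.** The next two lemmas say that a median of $m$ variables has scale $m^{-1/2}$. Their constants are uniform, so each can be applied again to a median of medians.

**Lemma 5.1.** *Let $0<\alpha\le1$, and let $M$ be the median of i.i.d. variables $X_1,\dots,X_m$ with a symmetric unimodal density. There are constants $m_\alpha,C_\alpha$, depending only on $\alpha$, such that*
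$$\|M\|_4\le C_\alpha\, m^{-1/2}\|X_1\|_\alpha\qquad\text{for }m\ge m_\alpha.$$

*Proof.* By scaling, assume $\|X_1\|_\alpha=1$. The function $G(t)=\mathbb P(|X_1|\le t)$ is concave on $[0,\infty)$, and $G(t)\ge1-t^{-\alpha}$. Put $t_0=4^{1/\alpha}$.

For $t\le t_0$, concavity gives $G(t)\ge t/(2t_0)$, so $1-G(t)^2\le e^{-t^2/(4t_0^2)}$. For $t\ge t_0$, we have $1-G(t)^2\le2t^{-\alpha}\le t^{-\alpha/2}$. In both ranges,
$$1-G(t)^2\le(1+t^2)^{-a},\qquad a=\frac1{4t_0^2}\wedge\frac\alpha6 .$$

Let $p=\mathbb P(X_1>t)=(1-G(t))/2\le1/2$. If $M>t$, at least half the sample exceeds $t$. Therefore
$$\mathbb P(M>t)\le\sum_{j\ge m/2}\binom mj p^j(1-p)^{m-j}\le\big(4p(1-p)\big)^{m/2}=\big(1-G(t)^2\big)^{m/2}.$$
Put $r=am/2$. For $r\ge3$, symmetry now gives
$$\mathbb EM^4=\int_0^\infty2v\,\mathbb P(M^2>v)\,dv\le4\int_0^\infty\frac{v\,dv}{(1+v)^{r}}=\frac4{(r-1)(r-2)}.\qquad\square$$

**Lemma 5.2.** *The median of $m$ i.i.d. variables with density $g\le A$ has density at most $CA\sqrt m$, where $C$ is absolute. If $m$ is odd and $g$ is symmetric unimodal, so is the density of the median.*

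*Proof.* Let $F$ be the distribution function and $k=\lceil m/2\rceil$. The $k$th order statistic has density $\varphi(F(z))g(z)$, where
$$\varphi(v)=m\binom{m-1}{k-1}v^{k-1}(1-v)^{m-k}\le m\binom{m-1}{k-1}4^{1-k}\le C\sqrt m .$$
For odd $m$, $\varphi(v)$ is a multiple of $(v(1-v))^{k-1}$, and both assertions follow.

For $m=2k$, the joint density of the two central values gives their midpoint the density
$$\frac{2\,m!}{((k-1)!)^2}\int_z^\infty F(2z-y)^{k-1}g(2z-y)\,(1-F(y))^{k-1}g(y)\,dy .$$
Since $F(2z-y)\le F(z)$ and $g(2z-y)\le A$, this is at most $2A\varphi(F(z))$. $\square$

**5.3. Contaminated samples.** The following lemma handles edges in both the upper and the lower bounds. It needs no independence.

**Lemma 5.3.** *Let $M$ be the median of arbitrary random variables $X_1,\dots,X_m$, and let $\varepsilon,p>0$.*

(i) *If $\|X_j\|_p\le s$ for at least $(1/2+\varepsilon)m$ indices $j$, then $\|M\|_p\le\varepsilon^{-1/p}s$.*

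(ii) *For every $t$, $\ \mathbb P(M\le t)\le\frac2m\sum_j\mathbb P(X_j\le t)$.*

*Proof.* (i) Let $I$ be the given set of indices. At least $m/2$ indices satisfy $|X_j|\ge|M|$, and at least $\varepsilon m$ of them lie in $I$. Thus
$$\varepsilon m|M|^p\le\sum_{j\in I}|X_j|^p .$$
Take expectations.

(ii) If $M\le t$, then $\#\{j:X_j\le t\}\ge m/2$. Apply Markov's inequality. $\square$

## 6. Proof of Theorems 2.1 and 2.2

Put $h_*=(\sigma^2n^{-d})^{1/(d+1)}$, so that $\sigma^2(nh_*)^{-d}=h_*$. We show that both optimal risks are of order $h_*$.

**6.1. Upper bound.** Let $T$ be $L_h$ or $M_h$, with $h\le1$ and $nh$ large. Then $\|T[Z](x)\|_2\le C(nh)^{-d/2}$, by the variance formula for $L_h$ and by Lemma 5.1 for $M_h$. By (5.1),
$$e(x)\le C\sigma(nh)^{-d/2}+\begin{cases}\beta h,&\delta(x)>h,\\ 1,&\delta(x)\le h,\end{cases} \tag{6.1}$$
with $C$ independent of $\sigma$. By (5.2), the risk is at most $C(h+\sigma^2(nh)^{-d})$. Take $h=h_*$.

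**6.2. Lower bound.** We work with the two-scale filter, which includes $M_h$, so that the argument also serves in Section 7. If $d=1$, let $D=[1/2,1]$, a ball of radius $\rho=1/4$. If $d=2$, let $D$ be a closed disc centered in the square, with a fixed radius $\rho\le1/4$ such that $1_D$ is in the class considered.

**Lemma 6.1.** *Assume* [Shape] *and* [Decay], *and let $T=M^{h_1,h_2}$.*

(i) *If $h_2\le1/4$, then $\mathcal R_n(T;0)\ge c\,(nh_2)^{-d}$.*

(ii) *If $h_1/(h_2\wedge1)$ is below a sufficiently small constant, then $\mathcal R_n(T;1_D)\ge c\,(h_2\wedge1)(nh_1)^{-d}$.*

*Proof.* Put $s=(nh_1)^{-d/2}\le1$, and let $\xi_l$ be the median of $\sigma Z$ over block $l$. It is symmetric, and by Lemma 5.2 its density is at most $C/s$.

(i) The window of a pixel $x\in(0,1/2]^d$ has at most $(3R)^d$ blocks, all full. By Lemma 5.2 again, $T[Y](x)$ has density at most $A=CR^{d/2}/s=C(nh_2)^{d/2}$. So $|T[Y](x)|\ge1/(4A)$ with probability at least $1/2$, which proves (i).

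(ii) Put $r=(h_2\wedge\rho)/4$, so that $r/h_1$ is large. The pixels outside $D$ and within distance $r$ of it form a fraction at least $cr$ of all pixels. Fix such a pixel $x$. It suffices to show that $e(x)\ge cs$.

The set $D$ contains a ball of radius $r$ lying entirely within distance $3r$ of $x$. This ball contains at least $c(r/h_1)^d$ cells, whose blocks all belong to the window of $x$. So for some constant $\tau>0$,
$$\text{a fraction at least }\tau\text{ of the blocks in the window of }x\text{ lie in }D. \tag{6.2}$$

For a block of $m$ pixels, $\mathbb P(|\xi_l|<1/2)\ge\mathbb P(\sigma|Z|<1/2)^m>0$. The left side tends to 1 as $m\to\infty$, by Lemma 5.1. Hence $\mathbb P(\xi_l\le-1/2)\le1/2-q$ for a constant $q>0$ independent of $m$.

Let $X_l$ be the median of $Y$ over block $l$. Always $X_l\ge\xi_l$, and $X_l=1+\xi_l$ for blocks in $D$. So for $0<t\le1/2$,
$$\mathbb P(X_l\le t)\le\begin{cases}1/2+Ct/s&\text{for every block},\\ 1/2-q&\text{for blocks in }D.\end{cases}$$
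Lemma 5.3(ii) gives $\mathbb P(T[Y](x)>t)\ge2\tau q-2Ct/s$. This is at least $\tau q$ when $t$ is a small constant multiple of $s$. Since $f(x)=0$, we get $e(x)\ge cs$. $\square$

*The median filter.* We may suppose $\mathcal R_n(M_h;\mathcal F_d)\le h_*$, since otherwise there is nothing to prove. Then $h\ge1/n$, because a smaller window returns $Y$ itself, whose risk is $\sigma^2\mathbb EZ^2$. Apply Lemma 6.1 with $h_1=1/n$ and $h_2=h$. Part (i) forces $h\ge ch_*$, which is trivial if $h>1/4$. Since $nh_*\to\infty$, part (ii) applies and gives a risk of at least $ch_*$.

*The linear filter.* Again suppose the worst-case risk is at most $h_*$. The variance at each pixel is at least $c\sigma^2(1+nh)^{-d}$, which forces $h\ge ch_*$. By (6.2) with $h_1=1/n$, the bias for $f=1_D$ is at least $\tau$ on a fraction $c(h\wedge1)$ of the pixels. So the risk is at least $ch_*$. Here the constants do not depend on $\sigma$, and we used only $h_*\to0$ and $nh_*\to\infty$. $\square$

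## 7. Proof of Theorem 3.1

Let $(h_1^*,h_2^*)$ be $(n^{-2/3},n^{-1/3})$ if $d=1$, and $(n^{-6/7},n^{-4/7})$ if $d=2$. The asserted rate is $h_1^*$, and in both cases
$$(h_2^*)^2\le h_1^*=(nh_2^*)^{-d}=h_2^*\,(nh_1^*)^{-d}. \tag{7.1}$$
Write $T=M^{h_1,h_2}$.

**7.1. Upper bound.** For $x\in Q_k$, the cell $Q_{k+u}$ contains $x+h_1u$ and has diameter at most $2h_1$. So if $2h_1\le h_2$, the cells with $|u|\le R$ lie within distance $2h_2$ of $x$.

Call a block *visible from $x$* if it is full and the segments from $x$ to its pixels miss $E$. The following lemma is proved in Section 9.

**Lemma 7.1.** *There are constants $K\ge1$ and $c>0$ such that the following holds for every $f\in\mathcal F_d^+$. If $2h_1\le h_2<\eta/4$ and*
$$K(h_1+h_2^2)\le\delta(x)\le2h_2,$$
*then a fraction at least $1/2+c\,\delta(x)/h_2$ of the blocks in the window of $x$ are visible from $x$.*

Take $h_2=h_2^*$, and take $h_1\asymp h_1^*$ with $nh_1$ odd. Put $s=(nh_1)^{-d/2}$ and $\delta_0=K(h_1+h_2^2)$. Note that $h_2\le Cs$.

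By Lemmas 5.1 and 5.2, the medians of $\sigma Z$ over full blocks are i.i.d., with a symmetric unimodal density and $L^4$ norm at most $Cs$. This has two consequences. First, Lemma 5.1 applies again, with $\alpha=1$, and gives
$$\sigma\|T[Z](x)\|_2\le CsR^{-d/2}=C(nh_2)^{-d/2}\quad\text{if all blocks in the window are full.} \tag{7.2}$$
Second, the median of $Y$ over a visible block of the window differs from $f(x)$ by at most $2\beta h_2+Cs\le Cs$ in $L^4$. So Lemma 5.3(i), with $p=4$, gives
$$e(x)^2\le Cs^2\varepsilon^{-1/2}\quad\text{if a fraction }1/2+\varepsilon\text{ of the blocks in the window are visible.} \tag{7.3}$$

Consider first the pixels within $2h_2$ of the boundary of $[0,1]^d$. They satisfy $\delta(x)\ge\eta-2h_2>2h_2$, so all full blocks in their windows are visible. A window has at least $cR^d$ blocks, of which at most $CR^{d-1}$ are not full, and $R\to\infty$. So (7.3) applies with $\varepsilon=1/4$, and these pixels contribute at most $Ch_2s^2$ to the risk.

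All other pixels satisfy (7.2). We divide them into three groups.

- *Far from the edge:* $\delta(x)>2h_2$. By (5.1) with $\omega=2\beta h_2$, the contribution is at most $C(h_2^2+(nh_2)^{-d})$.
- *On the edge:* $\delta(x)\le\delta_0$. By (5.1) with $\omega=1$ and by (5.2), the contribution is at most $C\delta_0$.
- *Near the edge:* $\delta_0<\delta(x)\le2h_2$. By Lemma 7.1 and (7.3), $e(x)^2\le Cs^2(h_2/\delta(x))^{1/2}$. By (5.2), the pixels of this group with $t/2<\delta(x)\le t$ contribute at most $Cs^2(h_2t)^{1/2}$. Summing over $t=2h_2,\,h_2,\,h_2/2,\dots$ gives at most $Ch_2s^2$.

Altogether,
$$\mathcal R_n(T;\mathcal F_d^+)\le C\Big(h_1+h_2^2+\frac1{(nh_2)^d}+\frac{h_2}{(nh_1)^d}\Big),$$
which is at most $Ch_1^*$ by (7.1).

**7.2. Lower bound.** Lemma 6.1 supplies two of the three competing terms. The third holds for any estimator $T$ that is constant on blocks:
$$h_1\le C\big(\mathcal R_n(T;\mathcal F_d^+)+1/n\big). \tag{7.4}$$

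To prove (7.4), divide each cell into subcells of side $\ell=h_1/J$, where $J$ is a large fixed integer. We may assume $n\ell\ge4$, since otherwise (7.4) is trivial. Cut each subcell into four equal layers along the last coordinate. Call the subcell *split* if $f=0$ on one layer and $f=1$ on another. Each layer of a subcell in $[0,1]^d$ has at least $c(n\ell)^d$ pixels, and $v^2+(1-v)^2\ge1/2$ for all $v$. So each split subcell contributes at least $c\ell^d$ to the risk.

If $d=1$, a step at the center of a subcell near $1/2$ splits that subcell.

If $d=2$, take $f=1_D$. The arc of the upper semicircle on which the slope lies in $[0,1/5]$ spans a fixed interval of heights. It therefore crosses the horizontal midlines of at least $c/\ell$ rows of subcells. Over the width of a subcell containing such a crossing, the slope is less than $1/4$ in absolute value, since $\ell\le1/J$ is small. There the circle stays less than $\ell/4$ from the midline, so the top layer lies outside $D$ and the bottom layer inside. Thus at least $c/\ell$ subcells are split.

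In both dimensions the risk is at least $c\ell$, which proves (7.4).

To finish, we may suppose $\mathcal R_n(T;\mathcal F_d^+)\le h_1^*$. Then (7.4) forces $h_1\le Ch_1^*$, while Lemma 6.1(i) and (7.1) force $h_2\ge ch_2^*$. Since $h_1^*/h_2^*\to0$, Lemma 6.1(ii) applies and gives
$$\mathcal R_n(T;\mathcal F_d^+)\ge c\,h_2^*(nh_1^*)^{-d}=c\,h_1^*.\qquad\square$$

## 8. Proof of Theorem 4.1

In this section constants do not depend on $\sigma$.

**8.1. Comparison of the two filters.** If $\mathbb EZ^2=\infty$, every linear filter has infinite risk, while the optimal median filter has finite risk by (6.1). So assume $\mathbb EZ^2<\infty$. With $h_*$ as in Section 6, we have $h_*\to0$ and $nh_*=(n\sigma^2)^{1/(d+1)}\to\infty$. By Section 6.2, every linear filter has worst-case risk at least $ch_*$.

Fix $A\ge1$ and consider $M_h$ with $h=Ah_*$. By (6.1) and (5.2), the pixels with $\delta(x)>h$ or $\delta(x)\le h/A^2$ contribute at most
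$$C\big(h^2+\sigma^2(nh)^{-d}+h/A^2\big)\le Ch_*/A+o(h_*).$$
The remaining pixels form a fraction at most $Ch$. For them, Lemma 7.1 with $h_1=1/n$ and $h_2=h$ gives a margin $\varepsilon\ge c/A^2$ once $n$ is large. Lemma 5.3(i) with $p=2$ then gives $e(x)^2\le CA^2(h+\sigma)^2=o(1)$.

The risk is thus at most $Ch_*/A+o(h_*)$, uniformly in $f$. Since $A$ is arbitrary, the theorem follows. $\square$

**8.2. The hypothesis on the noise level.** Let $d=1$, let the noise be standard Gaussian, and suppose $n\sigma_n^2=O(1)$. Take $n$ even, and let $f$ be the indicator of the single point $1/2$. This function lies in $\mathcal F_1^+$, because neither our definition nor that of [1] restricts $f$ on the edge set.

For $h\ge1/n$, at least two thirds of the window at $1/2$ is pure noise. Lemma 5.3(i) gives $\|M_h[Y](1/2)\|_2\le\sqrt6\,\sigma_n\to0$, so the risk of $M_h$ is at least $c/n\ge c\sigma_n^2$. For $h<1/n$, both filters have risk exactly $\sigma_n^2$. Hence the ratio of the two optimal risks does not tend to zero.

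## 9. Windows near an edge

*Proof of Lemma 7.1.* Take $K=8$ if $d=1$, and $K=8+16\kappa\theta^2$ if $d=2$. Write $\delta=\delta(x)$, let $x\in Q_k$, and put $U=\{u\in\mathbb Z^d:|u|\le R\}$.

Let $B$ be the closed ball of radius $2h_2$ about $x$. It meets $E$ and has diameter less than $\eta$. So it lies inside $[0,1]^d$ and meets only one of the points or curves of $E$. It contains the cells $Q_{k+u}$, $u\in U$, whose blocks are therefore full.

Let $x+\delta\nu$, with $|\nu|=1$, be a point of $E$ nearest to $x$. We claim that the convex set
$$H=\{y\in B:\langle y-x,\nu\rangle<\delta/2\}$$
misses $E$. This is clear if $d=1$. If $d=2$, parametrize the curve by arclength, with $\gamma(0)=x+\delta\nu$. Then $\gamma'(0)\perp\nu$. A point of $E\cap B$ is within $4h_2$ of $\gamma(0)$, so by the chord-arc condition it equals $\gamma(t)$ for some $|t|\le4\theta h_2$. Taylor's formula gives
$$\langle\gamma(t)-x,\nu\rangle\ge\delta-\kappa t^2/2\ge\delta-8\kappa\theta^2h_2^2\ge\delta/2,$$
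which proves the claim.

Put $w=\delta/(8h_1)$, so that $1\le w\le R/4$. If $u\in U$ and $\langle u,\nu\rangle\le w$, then every $y\in Q_{k+u}$ satisfies
$$\langle y-x,\nu\rangle\le\delta/8+2h_1<\delta/2.$$
Both $x$ and this cell then lie in $H$, so the block is visible. Since $U=-U$, the number of such $u$ is $(\#U+\#S)/2$, where
$$S=\{u\in U:|\langle u,\nu\rangle|\le w\}.$$

It remains to check that $\#S\ge wR^{d-1}/2$. This is clear if $d=1$. If $d=2$, assume by symmetry that $|\nu_1|\le|\nu_2|$. There are at least $R/2$ integers $u_1$ with $|u_1|\le R/2$. For each of them, at least $w$ integers $u_2$ lie within $w$ of $-u_1\nu_1/\nu_2$. All these points belong to $S$, since $|\langle u,\nu\rangle|\le w$ and $|u|\le R/\sqrt2+w\le R$.

As $\#U\le(3R)^d$ and $w/R=\delta/(8h_2)$, the visible fraction is at least $1/2+c\,\delta/h_2$. $\square$
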